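\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
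\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{questionx}[theoremx]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf On the Iwasawa $\mu$-invariant of towers\\ with prescribed uniform Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and $\Gamma$ a nontrivial uniform pro-$p$ group. We prove that there are extensions of number fields with Galois group $\Gamma$, unramified outside $p$, whose Iwasawa $\mu$-invariant is arbitrarily large. For $\Gamma=\Z_p$ this is a theorem of Iwasawa. For groups with a fixed-point-free automorphism of order prime to $p$ it was conjectured by Hajir and Maire. The result is unconditional, and it covers all uniform groups, including those with semisimple Lie algebra.
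\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $p$ be a prime and $\Gamma$ a uniform pro-$p$ group of dimension $d\ge1$. By a $\Gamma$-extension we mean a Galois extension $L$ of a number field $K$, ramified at finitely many primes, with $\Gal(L/K)\simeq\Gamma$. Let $K_n$ be the fixed field of $\Gamma^{p^n}$, and let $X$ be the inverse limit of the $p$-parts of the class groups $\Cl(K_n)$. Then $X$ is a finitely generated torsion $\Z_p[[\Gamma]]$-module, and one defines
$$
\mu(L/K)=\sum_{i\ge0}\operatorname{rank}_{\F_p[[\Gamma]]}\,X[p^{i+1}]/X[p^i].
$$
This invariant governs the main term in the growth of the class groups. In particular, by work of Perbet \cite{Per} (see also \cite[Section 1.1]{HM}), their $p$-ranks satisfy
\begin{equation}\label{eperbet}
d_p\Cl(K_n)=r(X)\,p^{dn}+O(p^{(d-1)n}),\qquad r(X):=\operatorname{rank}_{\F_p[[\Gamma]]}X[p]\le\mu(L/K).
\end{equation}
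For cyclotomic $\Z_p$-extensions the $\mu$-invariant is expected to vanish, and it does so when $K$ is abelian over $\Q$ \cite{FW}. In contrast, Iwasawa \cite{Iwa} constructed $\Z_p$-extensions with arbitrarily large $\mu$-invariant.

Hajir and Maire \cite[Introduction]{HM} asked which other groups share this property with $\Z_p$. They conjectured that every uniform group with a nontrivial fixed-point-free automorphism of order $m$ prime to $p$ does. They reduced this to a second conjecture, which predicts a $p$-rational field that is cyclic of degree $m$ over a totally imaginary field. In this way they proved the first conjecture when $p$ is regular and $m$ is an odd divisor of $p-1$. They also pointed to arbitrary nilpotent groups as a further case to be treated.

The following theorem proves the first conjecture and answers the question for all uniform groups. It is proved in Section \ref{proofA}.

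\begin{theoremx}\label{tA}
Let $p$ be a prime and $\Gamma$ a nontrivial uniform pro-$p$ group. Then there exist $\alpha>0$ and $\Gamma$-extensions $L/K$, unramified outside $p$ and with $[K:\Q]$ arbitrarily large, such that
$$\mu(L/K)\ge\alpha\,[K:\Q].$$
In particular, $\Gamma$ has arithmetic realizations with arbitrarily large $\mu$-invariant.
\end{theoremx}

\noindent
The groups in the conjecture are solvable. Theorem \ref{tA} applies also, for instance, to the uniform open subgroups of $SL_n(\Z_p)$ and of the norm one group of a $p$-adic division algebra.

As in \cite{Iwa} and \cite{HM}, the $\mu$-invariant comes from primes that split completely. Those papers use infinitely many such primes. For a few unsolvable groups an infinite supply is provided by geometry: the supersingular primes of an elliptic curve over $\Q$ \cite{Elk} serve for certain open subgroups of $PGL_2(\Z_p)$. However, it is enough that the split primes outnumber the $r_2(K)$ complex places, and this can always be arranged.

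\begin{theoremx}\label{tB}
Let $\Gamma$ be a nontrivial uniform pro-$p$ group. Then there exist $\varepsilon>0$ and $\Gamma$-extensions $L/K$, unramified outside $p$, with $\mu_{2p}\subseteq K$ and $[K:\Q]$ arbitrarily large, in which at least $(1+\varepsilon)\,r_2(K)$ primes of $K$ not above $p$ split completely.
\end{theoremx}

For the groups considered by Hajir and Maire we do obtain infinitely many split primes.

\begin{theoremx}\label{tC}
Let $\Gamma$ be a nontrivial uniform pro-$p$ group that is nilpotent or has a fixed-point-free automorphism of finite order prime to $p$. Then there exists a $\Gamma$-extension, unramified outside $p$, in which infinitely many primes split completely.
\end{theoremx}

\noindent
Theorems \ref{tB} and \ref{tC} are proved in Section \ref{proofBC}. We do not prove the conjecture on $p$-rational fields; our argument avoids it.

\bigskip

Theorem \ref{tB} rests on a statement in group theory. Let $\cG$ be a compact $p$-adic analytic group. By a \emph{factor} of $\cG$ we mean a composition factor of the adjoint $\Q_p[\cG]$-module $\Lie(\cG)$. For $\delta\in\cG$ of finite order and a finite dimensional $\Q_p[\cG]$-module $W$, define
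$$
e(\delta,W)=\frac{\dim W}{\ord(\delta)}-\dim W^\delta .
$$
We say that $\cG$ has \emph{positive excess} if the following two conditions hold.
\begin{enumerate}
\item $\cG=P\rtimes\Delta$, with $P$ pro-$p$ and $\Delta$ finite abelian of order prime to $p$. Equivalently, the closed commutator subgroup of $\cG$ is pro-$p$.
\item There is a finite list $(\delta_j)$ of elements of finite order, repetitions allowed, such that $\sum_je(\delta_j,W)>0$ for every factor $W$ of $\cG$.
\end{enumerate}
A pro-$p$ group is \emph{good} if it is a quotient of an open subgroup of a group with positive excess. The following theorem is proved in Section \ref{proofD}.

\begin{theoremx}\label{tD}
Every uniform pro-$p$ group is good.
\end{theoremx}

The definition comes from a count of parameters. Over a totally imaginary field $k$, one expects the Galois representations into $\cG$ to depend on about $r_2(k)\dim\cG$ parameters. Requiring a Frobenius element to be conjugate to $\delta$ costs $\dim\Lie(\cG)^\delta$ parameters, and it produces $[K:k]/\ord(\delta)$ split primes in a high enough layer $K$. Positive excess says that the return is larger than the cost.

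Groups of the form $P\rtimes\Delta$ were realized as Galois groups by Greenberg \cite{Gre} and in \cite{HM} by means of $p$-rational fields. We use instead a theorem of Washington \cite{Was}, which provides Galois groups with many generators and boundedly many relations. These relations are solved approximately by a variant of Shafarevich's shrinking argument (see \cite[Section IX.6]{NSW}), and then exactly by successive approximation. The use of Chebotarev primes to impose independent conditions on cocycles goes back to work such as \cite{Ram}, and the correction of a lift several levels below the top one is in the spirit of \cite{FKP}.

We close the introduction with a question that our method leaves open.

\begin{questionx}
Does the conclusion of Theorem \ref{tC} hold for every nontrivial uniform pro-$p$ group?
\end{questionx}

\noindent
\textbf{Notation.}
Homomorphisms, actions, and cochains are continuous, and generation is topological. An \emph{analytic group} is a compact $p$-adic analytic group. We refer to \cite{DDMS} for uniform groups and their powerful $\Z_p$-Lie lattices. For a nilpotent $\Q_p$-Lie algebra $\fn$, we write $\exp(\fn)$ for the group defined on $\fn$ by the Campbell--Hausdorff formula. Every compact subset of $\exp(\fn)$ lies in a compact open subgroup. This subgroup is pro-$p$, and it can be chosen stable under any given compact group of automorphisms.

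%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{tA}}\label{proofA}

We deduce Theorem \ref{tA} from Theorem \ref{tB} by the genus argument of \cite{Iwa,HM}. Let $L/K$ be as in Theorem \ref{tB}, write $r_2=r_2(K)$, and let $T$ be a finite set of $t\ge(1+\varepsilon)r_2$ completely split primes not above $p$. Take $a\in K$ with valuation $1$ at every prime of $T$, and let $K'=K(a^{1/p})$. Since $K'/K$ has degree $p$ and is ramified at $T$, we have $K'\cap L=K$. Hence $LK'/K'$ is a $\Gamma$-extension unramified outside $p$, with layers $K_nK'$.

The set $T_n$ of primes of $K_n$ above $T$ has $tp^{dn}$ elements, and their residue fields contain $\mu_p$. The unit group of the totally imaginary field $K_n$ has $p$-rank $r_2p^{dn}$. So the ray class group of modulus $\prod_{v\in T_n}v$ has $p$-rank at least $(t-r_2)p^{dn}$. Thus there is an elementary abelian $p$-extension $M_n/K_n$ of this rank that is unramified outside $T_n$. By Abhyankar's lemma, $M_nK'/K_nK'$ is unramified. Therefore
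$$d_p\Cl(K_nK')\ge(t-r_2)p^{dn}-1 .$$
By (\ref{eperbet}), we get $\mu(LK'/K')\ge t-r_2\ge\varepsilon r_2=\frac{\varepsilon}{2p}[K':\Q]$. \qed

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{tD}}\label{proofD}

The proof is by induction on the dimension. Section \ref{sgood} contains general lemmas, Section \ref{snilp} provides the inductive step, and Section \ref{ssimple} treats the semisimple case. The argument is completed in Section \ref{sproofD}.

\subsection{Lemmas on good groups}\label{sgood}

\begin{remark}\label{rgood}
Open subgroups and quotients of good groups are good. Also, $e(\delta,W)=0$ whenever $W$ is a direct sum of subspaces that are permuted freely by $\langle\delta\rangle$.
\end{remark}

If an open subgroup $H$ of $\cG$ acts on an analytic group $N$, we denote by $\Ind_H^{\cG}N$ the group of functions $\varphi:\cG\to N$ with $\varphi(gh)=h^{-1}\varphi(g)$ for $h\in H$. It is a product of copies of $N$ indexed by $\cG/H$. The group $\cG$ acts on it by left translation, and evaluation at $1$ is an $H$-equivariant surjection onto $N$.

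\begin{lemma}\label{lfinite}
Let $H$ be an analytic pro-$p$ group and $A$ a finite normal subgroup. If $H/A$ is good then $H$ is good.
\end{lemma}

\begin{proof}
Let $\cG$ have positive excess, with list $(\delta_j)$, and let $H_1$ be an open subgroup that maps onto $H/A$. Let $M$ be a finite cyclic group that contains, for each $j$, an element $z_j$ of the same order as $\delta_j$. After replacing $\cG$, $H_1$, $\delta_j$ with $\cG\times M$, $H_1\times1$, $(\delta_j,z_j)$, we can assume that each $\langle\delta_j\rangle$ acts freely on $Y=\cG/H_1$.

Let $H_2=H_1\times_{H/A}H$, with projection $\pi:H_2\to H_1$. Choose coset representatives $(t_y)_{y\in Y}$, one of them equal to $1$, and write $gt_y=t_{gy}\,b(g,y)$ with $b(g,y)\in H_1$. Let $\cG'$ be the group of pairs $(g,(h_y))\in\cG\times H_2^Y$ such that $\pi(h_y)=b(g,y)$ for all $y$, with product
$$(g,(h_y))\,(g',(h'_y))=(gg',(h_{g'y}h'_y)).$$
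It is an extension of $\cG$ by the finite $p$-group $A^Y$, so it has the same factors as $\cG$. The preimage of $H_1$ maps onto $H_2$, by taking the coordinate at the trivial coset, and hence onto $H$.

Replacing $t_y$ with $t_y\pi(u_y)$ gives an isomorphic extension, via $h_y\mapsto u_{gy}^{-1}h_yu_y$. For a given $j$ we can choose representatives that are permuted by $\delta_j$, and then $b(g,y)=1$ for $g\in\langle\delta_j\rangle$. So each $\delta_j$ has a lift of the same order, and $\cG'$ has positive excess.
\end{proof}

\subsection{Lemmas on nilpotent extensions}\label{snilp}

\begin{lemma}\label{lfunctions}
Let $c\ge1$. There exist a finite $p$-group $R$, a finite cyclic group $C$ of order prime to $p$, and a nonzero space $\cE$ of functions $R\times C\to\Q_p$, stable under right translation, with the following property. For $1\le i\le c$, the span $\cE^i$ of the products of $i$ elements of $\cE$ satisfies $(\cE^i)^R=(\cE^i)^C=0$.
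\end{lemma}

\begin{proof}
We first construct a finite $p$-group $R$, a finite $R$-set $Y$, and a nonzero function $\lambda:Y\to\Q_p$ such that
\begin{equation}\label{ecorr}
\sum_{g\in R}\lambda(gy_1)\cdots\lambda(gy_i)=0\qquad\text{for }1\le i\le c\text{ and }y_1,\dots,y_i\in Y.
\end{equation}
For $c=0$ there is no condition. Assume that $(R,Y,\lambda)$ works for $c-1$. For $n$ large we have $1-p^n=x^c$ for some $x\in\Z_p$. Let $\lambda':\Z/p^n\to\Q_p$ take the value $x$ at $0$ and the value $1$ elsewhere, so that $\sum_v\lambda'(v)^c=0$. Let $R\wr\Z/p^n$ act on $Y\times\Z/p^n$, and consider the function $\lambda\otimes\lambda'$. For points $(y_1,u_1),\dots,(y_i,u_i)$, the sum in (\ref{ecorr}) becomes
$$
\prod_{u\in\Z/p^n}\Big(\sum_{g\in R}\ \prod_{j:\,u_j=u}\lambda(gy_j)\Big)\cdot\sum_{v\in\Z/p^n}\prod_{j=1}^i\lambda'(u_j+v).
$$
The first product vanishes unless $i=c$ and all the $u_j$ are equal, and in that case the last sum vanishes. This completes the construction.

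Now choose $f$ with $f(p-1)>c$. Let $E/\Q_p$ be unramified of degree $f$, and let $C=\mu_{p^f-1}\subseteq E$. We claim that a sum of $i$ powers of $p$, with $1\le i\le c$, is not divisible by $p^f-1$. Indeed, reduce the exponents modulo $f$, and repeatedly replace $p$ equal terms with a single term. The sum is then congruent to $\sum_{0\le j<f}n_jp^j$ with $0\le n_j<p$ and $0<\sum n_j<f(p-1)$. This number lies strictly between $0$ and $p^f-1$.

Let $\cE$ be spanned by the functions $(g,\zeta)\mapsto\lambda(gy)\operatorname{Tr}_{E/\Q_p}(a\zeta)$, for $y\in Y$ and $a\in E$. A product of $i$ of them, with $1\le i\le c$, has average zero over $R$ by (\ref{ecorr}). It has average zero over $C$ by the claim.
\end{proof}

\begin{lemma}\label{lcover}
Let an analytic group $H$ act on a nilpotent $\Q_p$-Lie algebra $\fn$. There exist $R$ and $C$ as above, a nilpotent $\Q_p$-Lie algebra $\tilde\fn$ with an action of $H\times R\times C$, and an $H$-equivariant surjection $\tilde\fn\to\fn$, such that $\tilde\fn^R=\tilde\fn^C=0$.
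\end{lemma}

\begin{proof}
Let $c\ge1$ bound the class of $\fn$. Let $\mathfrak f=\bigoplus_{i=1}^c\mathfrak f_i$ be the free nilpotent Lie algebra of class $c$ on the vector space $\fn$; it maps $H$-equivariantly onto $\fn$. Take $\tilde\fn=\bigoplus_i\mathfrak f_i\otimes\cE^i$, a Lie algebra of functions $R\times C\to\mathfrak f$. Evaluation at a point where some element of $\cE$ is nonzero maps $\tilde\fn$ onto $\mathfrak f$.
\end{proof}

\begin{lemma}\label{lsemidirect}
Let a good group $H$ act on a nilpotent $\Q_p$-Lie algebra $\fn$, and let $N$ be an $H$-stable compact open subgroup of $\exp(\fn)$. Then $N\rtimes H$ is good.
\end{lemma}

\begin{proof}
Take $\tilde\fn$ as in Lemma \ref{lcover}. Let $\tilde N$ be a compact open subgroup of $\exp(\tilde\fn)$, stable under $H\times R\times C$, whose image contains $N$. By Remark \ref{rgood}, it is enough to show that $\tilde N\rtimes H$ is good.

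Let $\cG$ have positive excess, with list $(\delta_j)$, and let $H_1$ be an open subgroup that maps onto $H$. Let $M$ be a finite cyclic group with elements $z_j$ of order $\ord(\delta_j)$, and put $\cG_1=\cG\times(R\wr M)$. The open subgroup $H_2=H_1\times R^M$ acts on $\tilde N$ through $H$ and through the copy of $R$ indexed by $1\in M$. Define
$$
\cN=\Ind_{H_2}^{\cG_1}\tilde N,\qquad \cG_2=\cN\rtimes(\cG_1\times C),
$$
where $C$ acts on the values of the functions. The closed commutator subgroup of $\cG_2$ is pro-$p$, and the open subgroup $\cN\rtimes H_1$ maps onto $\tilde N\rtimes H$.

Let $\delta'_j=(\delta_j,z_j)\in\cG_1$, and let $\xi$ generate $C$. A factor $W$ of $\cG_2$ is either a factor of $\cG$ or a subquotient of $\Lie(\cN)$. In the first case $e(\delta'_j,W)=e(\delta_j,W)$.

Consider the second case. For $z\in M$, let $\epsilon_z$ be the averaging operator of the copy of $R$ indexed by $z$. Since $\tilde\fn^R=0$, the operators $1-\epsilon_z$ act on $\Lie(\cN)$ as orthogonal idempotents with sum $1$. Hence $W=\bigoplus_z(1-\epsilon_z)W$, and $\langle\delta'_j\rangle$ permutes the summands freely. So $e(\delta'_j,W)=0$. Moreover $W^\xi=0$, so that $e(\xi,W)>0$.

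It follows that $\cG_2$ has positive excess, for the list formed by $\xi$ and sufficiently many copies of $(\delta'_j)$.
\end{proof}

The next lemma belongs to the Frattini theory of Lie algebras; we include a proof.

\begin{lemma}\label{lsplit}
Let $\fg$ be a finite dimensional $\Q_p$-Lie algebra with radical $\fr\ne0$ and nilradical $\fn$. There is an $\Aut(\fg)$-stable ideal $\fa$, with $[\fn,\fn]\subseteq\fa\subsetneq\fn$, such that $\fg/\fa\to\fg/\fn$ splits.
\end{lemma}

\begin{proof}
There is a proper subalgebra $\fm$ with $\fm+\fn=\fg$. If $\fr=\fn$, take a Levi subalgebra. Otherwise, for $x\in\fr\setminus\fn$ the map $\ad x$ is not nilpotent and has image in $\fn$ \cite[I.5.3]{Bou}, and we take its generalized kernel.

Let $\fm$ be maximal among such subalgebras. If $[\fn,\fn]\not\subseteq\fm$ then $\fn=(\fm\cap\fn)+[\fn,\fn]$, which forces $\fn\subseteq\fm$, a contradiction. So $\fm\cap\fn$ is an ideal that contains $[\fn,\fn]$. The $\fg$-module $\fn/(\fm\cap\fn)$ is simple, and it is complemented by $\fm/(\fm\cap\fn)$.

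Let $\fa$ be the intersection of all the ideals $\fm\cap\fn$ obtained in this way. Then $\fn/\fa$ projects isomorphically onto the direct sum of finitely many of the modules $\fn/(\fm\cap\fn)$. Hence the extension class in $H^2(\fg/\fn,\fn/\fa)$ is zero.
\end{proof}

\begin{lemma}\label{lreduce}
Let $H$ be an analytic pro-$p$ group whose Lie algebra $\fg$ has radical $\fr\ne0$. There is an analytic pro-$p$ group $H'$ of smaller dimension with the following properties.
\begin{enumerate}
\item The quotient of $\Lie(H')$ by its radical is identified with $\fg/\fr$, and $H$ and $H'$ have the same image in $\Aut(\fg/\fr)$.
\item If $H'$ is good then $H$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fn$ and $\fa$ be as in Lemma \ref{lsplit}. Exponentiating a small $H$-stable lattice in $\fn$ gives a closed normal subgroup $N_0$ of $H$, which we also view as a compact open subgroup of $\exp(\fn)$. Define
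$$H^+=(\exp(\fn)\rtimes H)/\{(x^{-1},x):x\in N_0\}.$$
This $p$-adic Lie group contains $H$ as an open subgroup, and $H^+/\exp(\fn)=H/N_0=:\bar H$.

The group $H^+/\exp(\fa)$ is an extension of $\bar H$ by the $\Q_p$-vector space $V=\fn/\fa$. It splits over an open subgroup of $\bar H$, because the extension of Lie algebras splits. Restriction to an open subgroup is injective on $H^2(\bar H,V)$, so the extension splits. Thus there is a closed subgroup $B$ of $H^+$ that maps onto $\bar H$ and satisfies $B\cap\exp(\fn)=\exp(\fa)$.

Lift a finite generating set of $\bar H$ to $B$. The lifts lie in $NH$ for some $H$-stable compact open subgroup $N\supseteq N_0$ of $\exp(\fn)$. Then $H'=B\cap NH$ is an analytic pro-$p$ group of dimension $\dim H-\dim V$, and $NH'=NH$. This gives (1), since $N$ acts trivially on $\fg/\fr$. Also, $H$ is an open subgroup of a quotient of $N\rtimes H'$, so (2) follows from Lemma \ref{lsemidirect}.
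\end{proof}

\subsection{Lemmas on simple Lie algebras}\label{ssimple}

Let $\fs$ be a simple $\Q_p$-Lie algebra. Its centroid $F$ is a finite extension of $\Q_p$, and $\fs$ is the Lie algebra of an absolutely simple adjoint $F$-group $\bG$, with $\Aut_F(\fs)=\Aut_F(\bG)$. Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. We use the following facts from Bruhat--Tits theory \cite{BT,HR,Ti79}.
\begin{enumerate}
\item[(B1)] Each chamber of the building of $\bG$ over $F$ determines a pro-$p$ Iwahori subgroup of $\bG(F)$, and these subgroups are conjugate. The Sylow pro-$p$ subgroups of a parahoric subgroup are pro-$p$ Iwahori subgroups.
\item[(B2)] The Kottwitz homomorphism $\kappa:\bG(\breve F)\to\Omega$ is $\sigma$-equivariant, with $\Omega$ finite abelian. Every compact subgroup of $\bG(F)\cap\ker\kappa$ lies in a parahoric subgroup.
\item[(B3)] If $\bG$ splits over $\breve F$, it has a maximal $F$-torus that splits over $\breve F$, contains a maximal $F$-split torus, and whose apartment over $\breve F$ contains a $\sigma$-stable alcove.
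\end{enumerate}

\begin{lemma}\label{liwahori}
Let $\fM$ be a powerful $\Z_p$-Lie lattice that spans $\fs$. Then $\exp(\ad\fM)$ lies in a pro-$p$ Iwahori subgroup of $\bG(F)$.
\end{lemma}

\begin{proof}
Let $E/F$ be unramified, of degree $n$ divisible by the product of $|\Omega|$ and the order of $\sigma$ on $\Omega$. The lattice $\mathcal O_E\fM\subseteq\fs\otimes_FE$ is powerful. For $y$ in this lattice, $\exp(t\ad y)$ is a power series in $t$ that converges on $\Z_p$. It satisfies the equations of $\bG$ for small $t$, hence for all $t\in\Z_p$. So $\exp(\ad y)\in\bG(E)$, and $\exp(\ad\fM)$ is a pro-$p$ subgroup of $\bG(F)$.

Take $a\in\mathcal O_E$ with $\operatorname{Tr}_{E/F}(a)=1$. For $x\in\fM$ and $g=\exp(\ad(ax))$ we have $\exp(\ad x)=\prod_{i=0}^{n-1}\sigma^i(g)$. Hence $\kappa(\exp(\ad x))=\sum_i\sigma^i\kappa(g)=0$. The lemma follows from (B2) and (B1).
\end{proof}

\begin{lemma}\label{ldelta}
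Every pro-$p$ Iwahori subgroup of $\bG(F)$ is normalized by some $\delta\in\Aut_F(\fs)$ of finite order with $e(\delta,\fs)>0$.
\end{lemma}

\begin{proof}
By (B1), it is enough to find $\delta$ that stabilizes some chamber and has $e(\delta,\fs)>0$. The first property holds if $\delta$ has finite order and centralizes a maximal $F$-split torus. Indeed, $\delta$ then acts on the apartment as a translation of finite order, hence trivially. We compute dimensions and traces over $F$. For an involution, $e(\delta,\fs)>0$ means that the trace of $\delta$ is negative.

We use the classification over $p$-adic fields \cite{Ti66}. The outer forms of type $A$ come from hermitian forms over quadratic extensions. The forms of type ${}^2E_6$, ${}^3D_4$, and ${}^6D_4$ are quasi-split. The forms of type ${}^2D_n$ that are not quasi-split come from non-hyperbolic skew-hermitian forms over the quaternion division algebra. So the following four cases are exhaustive.
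\begin{enumerate}
\item \emph{Inner type $A_{n-1}$.} Here $\fs$ consists of the elements of reduced trace zero in a central simple algebra $M_m(D)$ of degree $n\ge2$, where $D$ is a division algebra. Let $\varpi$ be a uniformizer of $D$ such that $\varpi^{n/m}$ is a uniformizer of $F$. Let $\Pi$ be the matrix of the cyclic shift with one entry $1$ replaced by $\varpi$. Then $\Pi$ shifts the standard lattice chain, so conjugation by $\Pi$ stabilizes a chamber. Since $\Pi^n$ is a uniformizer of $F$, this automorphism $\delta$ has order $n$, and $F(\Pi)$ is a maximal subfield. Hence $\dim\fs^\delta=n-1<(n^2-1)/n$.

\item \emph{Outer type $A_{n-1}$.} Write the hermitian space as an orthogonal sum of hyperbolic planes and a diagonal anisotropic part. The Gram matrix then has entries in $F$. Let $\delta$ be Galois conjugation of matrix entries. It centralizes the diagonal maximal split torus, and $\fs^\delta$ is an orthogonal Lie algebra of dimension $n(n-1)/2<(n^2-1)/2$.

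\item \emph{$\bG$ is not of type $A$, and it is quasi-split or of inner type.} Given a maximal torus $T$ and a base of the roots, let $\delta\in T(\bar F)$ be the element on which all simple roots take the value $-1$. Under a principal $\mathfrak{sl}_2$, the Lie algebra decomposes into modules of dimensions $2m_i+1$, where the $m_i$ are the exponents \cite{Kos}. So the trace of $\delta$ is $\sum_i(-1)^{m_i}$. All exponents are odd, except for one in type $D_n$ with $n$ odd and two in type $E_6$. Hence the trace is negative.

It remains to choose $T$ defined over $F$ and containing a maximal $F$-split torus, and the base so that $\delta\in T(F)$. If $\bG$ is quasi-split, use a Borel subgroup defined over $F$; the base is then Galois stable. If $\bG$ is of inner type, it splits over $\breve F$, and we take $T$ as in (B3). The gradients of the simple affine roots of the $\sigma$-stable alcove form a Galois stable set, which consists of a base and the negative of its highest root. Outside type $A$ the Coxeter number is even, so the highest root has odd height. Thus all the roots in this set take the value $-1$ at $\delta$, and $\delta$ is Galois invariant.

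\item \emph{Type ${}^2D_n$, $n\ge4$, not quasi-split.} A Witt decomposition writes the skew-hermitian space, of rank $n$, as an orthogonal sum of hyperbolic planes and at least one line. Group these summands into two parts of ranks $a$ and $b$ with $|a-b|\le1$. Let $\delta$ be conjugation by the isometry that is $1$ on one part and $-1$ on the other. It centralizes a maximal split torus. Over $\bar F$ the Lie algebra is the exterior square of a space of dimension $2n$, so the trace of $\delta$ is $2(a-b)^2-n<0$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lproduct}
Let $\fs_1,\dots,\fs_l$ be simple $\Q_p$-Lie algebras, and let $P_i\subseteq\Aut(\fs_i)$ be pro-$p$ Iwahori subgroups as above. Then $\prod_iP_i$ is good.
\end{lemma}

\begin{proof}
Take $\delta_i$ as in Lemma \ref{ldelta}, and define $M=\prod_i\langle\delta_i\rangle$ and $\cG=\big(\prod_i\Ind_{\langle\delta_i\rangle}^MP_i\big)\rtimes M$. An open subgroup of $\cG$ maps onto $\prod_iP_i$. The factors of $\cG$ are the modules $W_i=\Lie(\Ind_{\langle\delta_i\rangle}^MP_i)$, since $M$ permutes the simple ideals of $W_i$ transitively. As $M$ is abelian, $e(\delta_i,W_i)=[M:\langle\delta_i\rangle]\,e(\delta_i,\fs_i)>0$. For $j\ne i$ we have $e(\delta_j,W_i)=0$ by Remark \ref{rgood}. Hence $\cG$ has positive excess.
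\end{proof}

\subsection{Proof of the theorem}\label{sproofD}

Let $\Gamma$ be uniform, and let $\fs=\bigoplus_i\fs_i$ be the quotient of $\Lie(\Gamma)$ by its radical, decomposed into simple ideals. The Lie lattice of $\Gamma$ projects to a powerful lattice in each $\fs_i$. By Lemma \ref{liwahori}, the image of $\Gamma$ in $\Aut(\fs)$ lies in a product $\prod_iP_i$ of pro-$p$ Iwahori subgroups.

By repeated use of Lemma \ref{lreduce}, it is enough to prove that $H$ is good when $H$ is an analytic pro-$p$ group with Lie algebra $\fs$ and with image in $\prod_iP_i$. The map $H\to\prod_iP_i$ has finite kernel and open image. So $H$ is good by Lemma \ref{lproduct}, Remark \ref{rgood}, and Lemma \ref{lfinite}. \qed

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{tB} and Theorem \ref{tC}}\label{proofBC}

In this section $\cG=P\rtimes\Delta$ is an infinite analytic group, with $P$ pro-$p$ and $\Delta$ finite abelian of order prime to $p$. After three preliminary lemmas, we realize $\cG$ as a Galois group in Section \ref{sreal}. We adjust finitely many Frobenius elements in Section \ref{sfrob}, and we prove the theorems in Section \ref{sproofBC}.

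Let $\fg=\Lie(\cG)$, and let $d_0$ be an integer such that both $P$ and $\cG$ can be generated by $d_0$ elements. Fix an open normal uniform subgroup $U=\exp(\fL)$ of $\cG$ contained in the Frattini subgroup of $P$, and put $U_n=\exp(p^n\fL)$. For $0\le h\le n$, the map $x\mapsto\exp(p^nx)$ induces an isomorphism of $\cG$-modules
\begin{equation}\label{elayer}
\fL/p^h\fL\simeq U_n/U_{n+h}.
\end{equation}
To a subquotient $W=\fg_1/\fg_2$ of the $\cG$-module $\fg$ we attach the lattice $\fL_W=(\fL\cap\fg_1)/(\fL\cap\fg_2)$. The group $U_h$ acts trivially on $\fL_W/p^h\fL_W$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{llift}
Let $G$ be a profinite group, let $c\ge0$ and $n\ge2c+1$, and let $\psi:G\to\cG/U_n$ be a homomorphism. Assume that
\begin{equation}\label{evanish}
H^2(G,p^c\fL/p^{c+1}\fL)\longrightarrow H^2(G,\fL/p^{c+1}\fL)\quad\text{is the zero map.}
\end{equation}
Then there is a homomorphism $G\to\cG$ congruent to $\psi$ modulo $U_{n-c}$.
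\end{lemma}

\begin{proof}
The obstruction to lifting $\psi$ to $\cG/U_{n+1}$ lies in $H^2(G,U_n/U_{n+1})$. Its image in $H^2(G,U_{n-c}/U_{n+1})$ is the obstruction to lifting $\psi\bmod U_{n-c}$ to $\cG/U_{n+1}$. This image vanishes by (\ref{elayer}) and (\ref{evanish}). So there is $\psi':G\to\cG/U_{n+1}$ congruent to $\psi$ modulo $U_{n-c}$. Since $n-c\ge c+1$, the action on $\fL/p^{c+1}\fL$ is unchanged. We iterate and pass to the limit.
\end{proof}

\begin{lemma}\label{lCW}
Let $Q$ be a finite $p$-group and $I$ a finite set with $|I|\ge(p-1)|Q|^2$. Let $\phi:\{0,1\}^I\to Q$ be a finite product of functions, each of which is constant or of the form $a\mapsto q^{a_i}$ with $q\in Q$ and $i\in I$. Then $\phi(a)=\phi(0)$ for some $a\ne0$.
\end{lemma}

\begin{proof}
In $\F_p[Q]$ we have $q^{a_i}=1+a_i(q-1)$, and the $|Q|$-th power of the augmentation ideal is zero. So the $|Q|$ coordinates of $\phi(a)-\phi(0)$ are polynomials in $a$ of degree less than $|Q|$ without constant term. Substitute $a_i=b_i^{p-1}$. By the Chevalley--Warning theorem, the resulting polynomials have a common zero $b\ne0$ in $\F_p^I$.
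\end{proof}

For a number field $k'$, let $k'_{(p)}$ be its maximal pro-$p$ extension unramified outside $p$. We use two results on abelian number fields. They satisfy Leopoldt's conjecture \cite{Bru}. Moreover, for a prime $\ell\neq p$, the $p$-part of the class number is bounded along the cyclotomic $\Z_\ell$-extension of such a field \cite{Was}.

\begin{lemma}\label{lfields}
There exist an integer $c\ge0$ and pairs $k\subseteq k'$ of abelian number fields, with $\mu_{2p}\subseteq k$, $\Gal(k'/k)\simeq\Delta$, and $r=r_2(k)$ arbitrarily large, such that $G'=\Gal(k'_{(p)}/k')$ satisfies $H_2(G',\Z_p)=0$ and
$$
(G')^{\mathrm{ab}}\simeq\Z_p[\Delta]^r\oplus\Z_p\oplus\cT\quad\text{as $\Z_p[\Delta]$-modules, with }|\cT|\le p^c.
$$
\end{lemma}

\begin{proof}
Fix an odd prime $\ell\ne p$ and an extension $k_\Delta/\Q$ with group $\Delta$ that is unramified at the primes dividing $2p\ell$. Let $k_n$ be the layers of the cyclotomic $\Z_\ell$-extension of $\Q(\mu_{2p})$, let $k'_n=k_nk_\Delta$, and let $G'_n$ be the group attached to $k'_n$. Leopoldt's conjecture gives $H_2(G'_n,\Z_p)=0$ \cite[Section X.3]{NSW}. Together with class field theory and the unit theorem, it also gives $(G'_n)^{\mathrm{ab}}\otimes\Q_p\simeq\Q_p[\Delta]^{r_2(k_n)}\oplus\Q_p$. Since $p\nmid|\Delta|$, we obtain the stated decomposition with a finite module $\cT_n$. It remains to bound $|\cT_n|$.

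Let $S$ be the set of primes of $k'_n$ above $p$. Since $H_2(G'_n,\Z_p)=0$, we have $d_p\cT_n=\dim H^2(G'_n,\F_p)$. Since $k'_n$ is totally imaginary and contains $\mu_p$, Kummer theory bounds this dimension by $d_p\Cl_S(k'_n)+|S|-1$ \cite[Sections VIII.3 and X.7]{NSW}. The first term is bounded by Washington's theorem. The second is bounded because $p$ is finitely decomposed in the tower. Hence $d_p\cT_n$ is bounded.

The degree of $k'_{n+1}/k'_n$ is prime to $p$. So $(G'_n)^{\mathrm{ab}}$ is the module of $\Gal(k'_{n+1}/k'_n)$-coinvariants of $(G'_{n+1})^{\mathrm{ab}}$, and $\cT_n$ is isomorphic to a direct summand of $\cT_{n+1}$. As the $p$-ranks are bounded, $|\cT_n|$ is eventually constant.
\end{proof}

\subsection{Realization of $\cG$}\label{sreal}

Let $c$, $k$, $k'$, $r$, and $G'$ be as in Lemma \ref{lfields}, and let $G=\Gal(k'_{(p)}/k)=G'\rtimes\Delta$. Put $s=|\Delta|(c+1)-1$, which does not depend on $r$. For a $G$-module $W$, let $Z(W)$ be the group of $1$-cocycles $G\to W$ that vanish on $\Delta$.

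\begin{proposition}\label{preal}
If $r$ is large enough, there is a surjection $\rho:G\to\cG$ with $\rho^{-1}(P)=G'$ such that, for the action of $G$ through $\rho$, the following holds.
\begin{enumerate}
\item Condition (\ref{evanish}) is satisfied.
\item The functor $Z$ is exact on subquotients of $\fg$.
\item $\dim Z(W)\ge(r-s)\dim W$ for every subquotient $W$ of $\fg$.
\end{enumerate}
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\emph{Step 1: a presentation.}
Choose a family of $r+c+1$ elements of $G'$, indexed by a set $A$, that generates $(G')^{\mathrm{ab}}$ over $\Z_p[\Delta]$. Let $\cF$ be the free pro-$p$ group on $\Delta\times A$, with the permutation action of $\Delta$. We get a $\Delta$-equivariant surjection $\cF\to G'$; let $\cR$ be its kernel. Since $H_2(G',\Z_p)=0$, the group $\cR/[\cR,\cF]$ embeds in $\cF^{\mathrm{ab}}$, so it is free of rank $s$ over $\Z_p$. Lift a basis to $w_1,\dots,w_s\in\cR$. These elements generate $\cR$ as a normal subgroup.

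Let $M$ be a finitely generated $\Z_p$-module or a finite dimensional $\Q_p$-space on which $\cF$ acts. A cocycle on $\cF$ can be prescribed freely on the generators, and we define
$$
J_M:M^{\Delta\times A}=Z^1(\cF,M)\longrightarrow M^s,\qquad z\mapsto(z(w_1),\dots,z(w_s)).
$$
For the trivial module $\Z_p$ this map is given by the matrix of exponent sums of the $w_i$. Its cokernel has order $|\cT|$, so its image contains $p^c\Z_p^s$. By Nakayama's lemma, the image is spanned by $s$ of the columns. Choose $Y\subseteq A$ with $|Y|=s$ such that these columns are indexed by elements of $\Delta\times Y$.

\emph{Step 2: an approximate solution.}
Let $\bar P=P/U_{2c+1}$, with generators $x_1,\dots,x_{d_0}$, and let $\Lambda=(\Z/p^{c+1})[\bar P]$. Let $B$ be the free $\Lambda$-module with basis $(b_{\delta,y})_{(\delta,y)\in\Delta\times Y}$. The order of the finite $p$-group $Q=B\rtimes\bar P$ does not depend on $r$. So, for $r$ large, we can choose distinct elements $u_{ij}\in A\setminus Y$, for $i\in I$ and $1\le j\le d_0$, where $|I|\ge(p-1)|Q|^{2s}$.

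For $a\in\{0,1\}^I$ define $\theta_a:\cF\to Q$ by
$$
(\delta,y)\mapsto(b_{\delta,y},1)\quad(y\in Y),\qquad(\delta,u_{ij})\mapsto(0,\delta(x_j)^{a_i}),
$$
and by sending the remaining generators to $1$. Each $w_l$ has the same image as some finite word under all homomorphisms $\cF\to Q$. So Lemma \ref{lCW}, applied to $Q^s$, gives $a\ne0$ with $\theta_a(w_l)=\theta_0(w_l)$ for all $l$.

The $\bar P$-component of $\theta_a$ is $\Delta$-equivariant and surjective, and it kills the $w_l$. So it defines a surjection $\psi:G\to\cG/U_{2c+1}$. The $B$-component of $\theta_a$ is a cocycle. Every cocycle with values in a $\Lambda$-module $M$ that vanishes on the generators outside $\Delta\times Y$ is its image under a $\Lambda$-linear map $B\to M$. Since $\theta_a(w_l)=\theta_0(w_l)$, the restriction of $J_M$ to $M^{\Delta\times Y}$ is given by the exponent sums. Therefore, for the action through $\psi$,
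\begin{equation}\label{ejac}
p^cM^s\subseteq\operatorname{im}J_M\qquad\text{for every finite $\Lambda$-module }M.
\end{equation}

\emph{Step 3: an exact solution.}
We have $H^2(G',M)=\operatorname{coker}(Z^1(\cF,M)\to\Hom_{G'}(\cR,M))$, naturally in $M$. An element of $\Hom_{G'}(\cR,M)$ is determined by its values on the $w_l$. So (\ref{ejac}) shows that $H^2(G',p^cM)\to H^2(G',M)$ is zero. The same holds for $G$ and $M=\fL/p^{c+1}\fL$, because restriction to $G'$ is injective. By Lemma \ref{llift}, there is $\rho:G\to\cG$ congruent to $\psi$ modulo $U_{c+1}$. As $U$ lies in the Frattini subgroup of $P$, the map $\rho$ is surjective and $\rho^{-1}(P)=G'$. Item (1) holds, since $\rho$ and $\psi$ act in the same way on $\fL/p^{c+1}\fL$.

Let $W$ be a subquotient of $\fg$. The actions of $\rho$ and $\psi$ on $\fL_W/p^{c+1}\fL_W$ also agree. By (\ref{ejac}) and successive approximation, the image of $J_{\fL_W}$ contains $p^c\fL_W^s$. Hence $J_W$ is surjective. By the snake lemma, $Z^1(G',W)=\ker J_W$ is exact in $W$. Since $Z(W)=Z^1(G',W)^\Delta$, item (2) follows. Finally, $Z(W)$ is the kernel of $J_W$ on $Z^1(\cF,W)^\Delta\simeq W^A$, which gives (3).
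\end{proof}

\subsection{Frobenius elements of finite order}\label{sfrob}

Let $\rho$ be as in Proposition \ref{preal}. Let $\gamma_1,\dots,\gamma_t\in\cG$ be elements of finite orders $m_1,\dots,m_t$ such that
\begin{equation}\label{ecount}
\sum_{i=1}^t\dim W^{\gamma_i}\le(r-s-d_0)\dim W\qquad\text{for every factor $W$ of $\cG$.}
\end{equation}
We write $\nu_i=1+\gamma_i+\dots+\gamma_i^{m_i-1}$. If $\rho(g)=\gamma_i$ and $z$ is a cocycle, then $z(g^{m_i})=\nu_iz(g)$.

\begin{lemma}\label{ltransversal}
There exist $g_i\in\rho^{-1}(\gamma_i)$ such that the map $Z(\fg)\to\bigoplus_i\fg^{\gamma_i}$, $z\mapsto(z(g_i^{m_i}))_i$, is surjective.
\end{lemma}

\begin{proof}
Both $Z(W)$ and $\bigoplus_iW^{\gamma_i}$ are exact in $W$. So it is enough to make the corresponding map surjective for all factors $W$ at once. There are finitely many factors. We show that, for each of them, surjectivity holds on a dense open subset of $\Sigma=\prod_i\rho^{-1}(\gamma_i)$.

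Let $D=\operatorname{End}_{\cG}(W)$, a division algebra. Let $V=\bigoplus_iW^{\gamma_i}$, $h=\dim_DV$, and $N=\ker\rho$. The kernel of the restriction $Z(W)\to\Hom_{\cG}(N,W)$ consists of cocycles of $\cG$, so its dimension is at most $d_0\dim W$. By (\ref{ecount}) and Proposition \ref{preal}(3), there are $z_1,\dots,z_h\in Z(W)$ whose restrictions to $N$ are independent over $D$. The image of $(z_1,\dots,z_h):N\to W^h$ is a compact $\cG$-stable subgroup that lies in no proper submodule. Hence it is an open lattice, and this homomorphism is an open map.

We have $z(xg)=z(x)+z(g)$ for $x\in N$, and $\nu_i:W\to W^{\gamma_i}$ is surjective. Therefore the map
$$
\Sigma\longrightarrow V^h,\qquad(g_i)_i\mapsto\big((\nu_iz_j(g_i))_i\big)_{1\le j\le h},
$$
is continuous and open. The $D$-bases of $V$ form a dense open subset of $V^h$, and its preimage is the required subset of $\Sigma$.
\end{proof}

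\begin{proposition}\label{pfrob}
There exist a surjection $\rho':G\to\cG$ with $\rho'^{-1}(P)=G'$, and distinct primes $v_1,\dots,v_t$ of $k$, not above $p$ and unramified in $k'$, with Frobenius elements $f_i\in G$ such that $\rho'(f_i)^{m_i}=1$ for all $i$.
\end{proposition}

\begin{proof}
Take $g_i$ as in Lemma \ref{ltransversal}. The $\Z_p$-module $Z(\fL)$ is a lattice in $Z(\fg)$, so its image in $\bigoplus_i\fg^{\gamma_i}$ contains $p^b\bigoplus_i\fL^{\gamma_i}$ for some $b\ge0$. Fix $h\ge b+c+1$ such that $p^h$ divides none of the $m_i$, and put $n_0=b+h$. By Chebotarev's theorem, we can choose distinct primes $v_i$ as in the statement, with $f_i$ so close to $g_i$ that
$$
\rho(f_i)\equiv\gamma_i\bmod U_{n_0},\qquad z(f_i^{m_i})\equiv z(g_i^{m_i})\bmod p^h\fL\quad\text{for all }z\in Z(\fL).
$$
Starting from $\rho_{n_0}=\rho$, we construct homomorphisms $\rho_n:G\to\cG$, for $n\ge n_0$, such that
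$$
\rho_n(f_i)^{m_i}\in U_n\quad\text{for all }i,\qquad\rho_{n+1}\equiv\rho_n\bmod U_{n-b}.
$$
In particular $\rho_n\equiv\rho$ modulo $U_h$, and the limit $\rho'$ has the required properties.

Given $\rho_n$, write $\rho_n(f_i)^{m_i}=\exp(p^nx_i)$ with $x_i\in\fL$. The vector $x_i$ is fixed by $\rho_n(f_i)$, so it is fixed by $\gamma_i$ modulo $p^h\fL$. Hence $y_i=m_i^{-1}\nu_ix_i$ lies in $\fL^{\gamma_i}$ and is congruent to $x_i$ modulo $p\fL$. Choose $z\in Z(\fL)$ with $z(g_i^{m_i})=-p^by_i$ for all $i$, and define
$$
\psi:G\to\cG/U_{n-b+h},\qquad\psi(g)=\exp(p^{n-b}z(g))\,\rho_n(g).
$$
This is a homomorphism by (\ref{elayer}), because $h\le n-b$ and $\rho_n$ acts on $\fL/p^h\fL$ as $\rho$ does. Modulo $U_{n+1}$ we have $\psi(f_i^{m_i})\equiv\exp(-p^ny_i)\exp(p^nx_i)\equiv1$.

Since $\psi\equiv\rho$ modulo $U_{c+1}$, condition (\ref{evanish}) holds for $\psi$. Also $n-b+h\ge2c+1$. So Lemma \ref{llift} gives $\rho_{n+1}:G\to\cG$ congruent to $\psi$ modulo $U_{n-b+h-c}\subseteq U_{n+1}$, as desired.
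\end{proof}

\subsection{Proof of the theorems}\label{sproofBC}

\textbf{Proof of Theorem \ref{tB}.}
By Theorem \ref{tD}, there are a group $\cG=P\rtimes\Delta$ with positive excess and an open subgroup $H$ that maps onto $\Gamma$. Since $\Gamma$ is pro-$p$, we can assume that $H\subseteq P$. Let $(\delta_j)$ be a list as in the definition, and let $\beta=\sum_j1/\ord(\delta_j)$. There is $0<\varepsilon<1$ such that
$$
\sum_j\dim W^{\delta_j}\le(1-\varepsilon)\beta\dim W\qquad\text{for every factor $W$ of $\cG$.}
$$
Take $k\subseteq k'$ as in Lemma \ref{lfields}, with $r$ large. Let $\gamma_1,\dots,\gamma_t$ consist of $\big\lfloor\frac{r-s-d_0}{(1-\varepsilon)\beta}\big\rfloor$ copies of the list $(\delta_j)$. Then (\ref{ecount}) holds. Since $s$, $d_0$, and $\beta$ do not depend on $r$, for large $r$ we have
$$
\sum_{i=1}^t\frac1{m_i}\ \ge\ \frac{r-s-d_0}{1-\varepsilon}-\beta\ \ge\ (1+\varepsilon)\,r .
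$$
Let $\rho'$, $v_i$, and $f_i$ be as in Proposition \ref{pfrob}, and let $\tilde L$ be the fixed field of $\ker\rho'$. Let $K$ and $L$ be the subfields of $\tilde L$ fixed by $H$ and by $\ker(H\to\Gamma)$. Then $k'\subseteq K\subseteq L\subseteq k'_{(p)}$. So $L/K$ is a $\Gamma$-extension unramified outside $p$, the field $K$ contains $\mu_{2p}$, and $r_2(K)=[\cG:H]\,r$.

The primes of $K$ above $v_i$ correspond to the orbits of $\rho'(f_i)$ on $\cG/H$, so there are at least $[\cG:H]/m_i$ of them. Their decomposition groups in $H$ are finite. Since $\Gamma$ is torsion free, these primes split completely in $L$. Their total number is at least $[\cG:H](1+\varepsilon)r=(1+\varepsilon)\,r_2(K)$. \qed

\bigskip

\noindent
\textbf{Proof of Theorem \ref{tC}.}
In both cases $\Gamma$ is a quotient of an open subgroup of an analytic pro-$p$ group $P$ with an action of a cyclic group $\Delta=\langle\xi\rangle$ of order prime to $p$, where $\xi$ fixes only the identity. If $\Gamma$ has a fixed-point-free automorphism of order prime to $p$, take $P=\Gamma$. If $\Gamma$ is nilpotent, it is a compact open subgroup of $\exp(\fn)$ for $\fn=\Lie(\Gamma)$. We then apply Lemma \ref{lcover} with $H=1$, put $\Delta=C$, and let $P$ be a large $C$-stable compact open subgroup of $\exp(\tilde\fn)$.

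By coprimality, $\xi$ is fixed-point-free on every finite $\Delta$-equivariant quotient of $P$. So $x\mapsto x\,\xi(x)^{-1}$ is bijective on these quotients, hence surjective on $P$. In other words, every element of the coset $P\xi$ in $\cG=P\rtimes\Delta$ is conjugate to $\xi$.

Let $\rho:G\to\cG$ be given by Proposition \ref{preal}. By Chebotarev's theorem, infinitely many primes of $k$ have Frobenius elements with image in $P\xi$, and these images have finite order. Define $L/K$ from $\rho$ as in the previous proof. All the primes of $K$ above these primes split completely in $L$. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem{Bru} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.

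\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Elk} N.~D.~Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$}, Invent. Math. \textbf{89} (1987), 561--567.

\bibitem{FKP} N.~Fakhruddin, C.~Khare, and S.~Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. \textbf{170} (2021), 3505--3599.

\bibitem{FW} B.~Ferrero and L.~C.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. \textbf{109} (1979), 377--395.

\bibitem{Gre} R.~Greenberg, \emph{Galois representations with open image}, Ann. Math. Qu\'ebec \textbf{40} (2016), 83--119.

\bibitem{HR} T.~Haines and M.~Rapoport, \emph{On parahoric subgroups}, Adv. Math. \textbf{219} (2008), 188--198.

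\bibitem{HM} F.~Hajir and C.~Maire, \emph{Prime decomposition and the Iwasawa $\mu$-invariant}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 599--617; arXiv:1601.04195.

\bibitem{Iwa} K.~Iwasawa, \emph{On the $\mu$-invariants of $\Z_\ell$-extensions}, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, Tokyo, 1973, 1--11.

\bibitem{Kos} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Per} G.~Perbet, \emph{Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques}, Algebra Number Theory \textbf{5} (2011), 819--848.

\bibitem{Ram} R.~Ramakrishna, \emph{Lifting Galois representations}, Invent. Math. \textbf{138} (1999), 537--562.

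\bibitem{Ti66} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

\bibitem{Ti79} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{Was} L.~C.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. \textbf{49} (1978), 87--97.

\end{thebibliography}

\end{document}
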